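\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\hol}{hol}

\begin{document}

\title{A short proof that Masur's criterion fails in the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Telpukhovskiy's theorem that a Thurston stretch path with minimal, filling, non-uniquely ergodic horocyclic foliation can remain in the thick part of Teichm\"uller space. The foliation is the vertical foliation of a genus three branched cover of the golden torus. Along our stretch paths, no closed geodesic is ever shorter than $1/9$.
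\end{abstract}

\maketitle

\section{Introduction}

Thurston's asymmetric metric on Teichm\"uller space \cite{Thu86} compares two marked hyperbolic surfaces through the best Lipschitz constant of a map between them. Its basic geodesics are the \emph{stretch paths}. Once a maximal geodesic lamination is fixed, a hyperbolic structure is determined by a measured foliation transverse to the lamination, its \emph{horocyclic foliation}. One travels along a stretch path by multiplying the measure of this foliation by $e^t$, $t\in\RR$.

We give a new proof of the main theorem of \cite{Tel23}:

\begin{theorem}[Telpukhovskiy]\label{thm:main}
There is a Teichm\"uller space containing stretch paths that lie in the thick part for all $t\in\RR$, although their horocyclic foliation is minimal, filling and not uniquely ergodic.
\end{theorem}

Geodesics of the Teichm\"uller metric cannot behave in this way:

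\begin{theorem}[Masur's criterion, \cite{Mas92}]
A Teichm\"uller ray whose vertical foliation is minimal and not uniquely ergodic diverges in moduli space.
\end{theorem}

\begin{remark}
The examples in \cite{Tel23} are on the seven-times punctured sphere, and ours are on the closed surface of genus three. As in \cite{Tel23}, we find one lamination $\lambda$ such that every non-zero transverse measure on $\lambda$ gives an example. In addition, the thickness constant is explicit: it can be taken to be $1/9$.
\end{remark}

The proof in \cite{Tel23} produces a lamination as the endpoint of a quasi-geodesic in the curve graph. Non-unique ergodicity comes from the asymptotics of products of $9\times 9$ train track matrices, and the annular projections are bounded by a case analysis. Thickness is then deduced from a theorem of Dumas, Lenzhen, Rafi and Tao \cite[Theorem 3.1]{DLRT20}, which relates short curves to twisting.

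We keep the guiding idea of these two papers, that a curve can only become short if there is much twisting about it, but we use none of their results. Instead we work on a branched cover of a flat torus. There, twisting produces a large Euclidean rectangle with no branch point inside, and for the golden torus such rectangles do not exist. This holds wherever the branch points are, so we are free to position them to destroy unique ergodicity. The only background needed is Thurston's parametrization of Teichm\"uller space by horocyclic foliations and the dictionary between foliations and laminations.

The way we position the branch points is not new. Minimal, non-uniquely ergodic two-point extensions of rotations go back to Veech \cite{Vee69}; see \cite{MT02} for their description by slit tori. Chaika \cite{Ch14} showed that with two slits they exist over badly approximable rotations. Our choice of slits and the approximation argument in Section~\ref{sec:nue} are a version of his construction, which we prove in full. Coboundaries like the one in Lemma~\ref{lem:coboundary} were also studied by Merrill \cite{Mer85} and by Conze and Marco \cite{CM13}. What we add is the use of this example for stretch paths, together with a direct proof of thickness.

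In Section~\ref{sec:construction} we build the flat surface and its vertical and horizontal laminations $\lambda$ and $\nu$. In Section~\ref{sec:nue} we exhibit two non-proportional measures on $\lambda$. Section~\ref{sec:twisting} contains the rectangle argument. In Section~\ref{sec:thick} we show that a short curve forces twisting, and prove Theorem~\ref{thm:main}.

\section{Background}

\subsection{Notation}
Throughout, $S$ is a closed oriented surface of genus at least two and $\calT(S)$ is its Teichm\"uller space. The thick part $\calT_\varepsilon(S)$ consists of the hyperbolic structures on which all closed geodesics have length at least $\varepsilon$. A tilde denotes the preimage in the universal cover $\widetilde S$. A hyperbolic structure identifies $\widetilde S$ with $\HH^2$. The circle at infinity does not depend on this structure, and hence neither do geodesic laminations or the way their leaves cross.

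\subsection{Foliations and laminations}\label{sec:straightening}
A geodesic lamination is \emph{minimal} if each of its half-leaves is dense in it, and \emph{filling} if its complementary regions are ideal polygons. A minimal, filling lamination crosses every closed geodesic. A lamination is \emph{uniquely ergodic} if its transverse measures are all proportional.

We use the following standard facts; see \cite{Lev83} and \cite{FLP12}. Let $F$ be a measured foliation on $S$. A leaf of $\widetilde F$ is \emph{regular} if it does not run into a singularity. All but countably many leaves are regular. A regular leaf is a properly embedded line with two distinct endpoints at infinity, and its \emph{straightening} is the geodesic with the same endpoints. The straightened regular leaves are dense among the leaves of $\widetilde\lambda$, where $\lambda$ is the support of the measured lamination corresponding to $F$. We say that $F$ \emph{has support} $\lambda$.

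If $F$ has no saddle connections, then $\lambda$ is minimal and filling, and straightening identifies the non-atomic invariant transverse measures of $F$ with the transverse measures on $\lambda$.

\subsection{Horocyclic foliations and stretch paths}
We refer to \cite{Thu86}, \cite{Pap91} and \cite{PT07} for this subsection. Let $\mu$ be a maximal geodesic lamination and let $X\in\calT(S)$. In each ideal triangle of $X\setminus\mu$, foliate the three spikes by horocyclic arcs, leaving empty a central region bounded by three mutually tangent arcs. This partial foliation extends across $\mu$. Its leaves are orthogonal to the leaves of $\mu$ and to the geodesics running out the spikes, and its transverse measure is length in this orthogonal direction. The result is the \emph{horocyclic foliation} $\calF_\mu(X)$. It becomes a measured foliation in the usual sense, transverse to $\mu$, when the central regions are collapsed to tripods. Its regular leaves are those that miss the closed central regions.

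In $\HH^2$ it has the following two properties. The first comes from the description of the measure just given. The second holds for any transversal to a measured foliation in the universal cover.
\begin{itemize}
\item[(H1)] The transverse measure of a geodesic segment is at most its length, with equality if the segment lies in a leaf of $\widetilde\mu$.
\item[(H2)] A horocyclic leaf meets a leaf $m$ of $\widetilde\mu$ at most once. In particular, all but countably many points of $m$ lie on regular horocyclic leaves.
\end{itemize}

Two geodesic laminations are \emph{totally transverse} if every half-leaf of each crosses the other transversely infinitely often.

\begin{theorem}[{\cite[Section 9]{Thu86}; see also \cite{PT07}, \cite{Th07}}]\label{thm:thurston}
The map $X\mapsto\calF_\mu(X)$ is a homeomorphism from $\calT(S)$ onto the set of classes of measured foliations whose support is totally transverse to $\mu$.
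\end{theorem}

For $F$ in this set, the \emph{stretch path} along $\mu$ with horocyclic foliation $F$ is $X_t=\calF_\mu^{-1}(e^tF)$, $t\in\RR$.

\section{Construction of the laminations}\label{sec:construction}

\subsection{The golden torus}
Let $\phi=\frac{1+\sqrt5}{2}$, and let $\Lambda\subset\RR^2$ be the lattice with basis
\[
w_1=(1,1),\qquad w_2=(\phi,-\phi^{-1}).
\]
Since $\phi^{-1}=\phi-1$, both coordinates of a vector of $\Lambda$ lie in the countable group $\Gamma=\ZZ+\phi\ZZ$. By a \emph{rectangle} we mean a closed rectangle in $\RR^2$ with sides parallel to the axes. We recall two classical properties of $\Lambda$.

\begin{lemma}\label{lem:lattice}
\leavevmode
\begin{enumerate}
\item Every non-zero $(x,y)\in\Lambda$ satisfies $|xy|\geqslant1$.
\item Every rectangle of area at least $\phi^4$ contains a point of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(x,y)=aw_1+bw_2\neq0$ with $a,b\in\ZZ$, then $x,y\ne0$ because $\phi$ is irrational, and $xy=a^2+ab-b^2$ is an integer. This proves (1).

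The map $D=\operatorname{diag}(\phi,-\phi^{-1})$ sends $w_1$ to $w_2$ and $w_2$ to $w_1+w_2$, so $D\Lambda=\Lambda$. It also sends rectangles to rectangles of the same area. After applying a power of $D$, we may assume that the rectangle in (2) has width in $[\phi^2,\phi^3)$, and hence height at least $\phi$. The fundamental parallelogram spanned by $w_1,w_2$ has width $1+\phi=\phi^2$ and height $1+\phi^{-1}=\phi$. So the rectangle contains a translate of this parallelogram, and therefore a point of $\Lambda$.
\end{proof}

Let $T=\RR^2/\Lambda$. The diagonal $\{(s,s)\}$ projects to a circle $C\subset T$, which we parametrize by $s\in\RR/\ZZ$. The preimage of $C$ is the union of the lines $y-x\in\sqrt5\,\ZZ$, and $(s,s+\sqrt5)+w_2=(s+\phi,s+\phi)$. Hence the first return map of the upward vertical flow to $C$ is the rotation
\[
R(s)=s+\phi .
\]

\subsection{The slits}
Put $\delta_0=1$. The forward orbit of $0$ under $R$ is dense, so we can inductively choose integers $k_n\geqslant1$ such that the fractional part $\delta_n$ of $k_n\phi$ satisfies
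\begin{equation}\label{eq:delta}
0<\delta_n<\delta_{n-1}/3,\qquad (k_1+\dots+k_{n-1})\,\delta_n\leqslant 2^{-n}\qquad(n\geqslant1).
\end{equation}
By the first condition, different subseries of $\sum_{n\geqslant1}\delta_n$ have different sums, all less than $1/2$. In particular the odd-indexed terms have uncountably many subsums, and so do the even-indexed terms. Choose a subsum $u\notin\Gamma$ of the odd-indexed terms, and then a subsum $v\notin\Gamma\cup(\Gamma+u)\cup(\Gamma-u)$ of the even-indexed terms. Then
\begin{equation}\label{eq:distinct}
0,\ u,\ v,\ u+v\quad\text{are pairwise distinct modulo }\Gamma .
\end{equation}
Exchanging the names of $u$ and $v$ if necessary, we have $0<u<v<u+v<1/2$.

\subsection{The surface}
Take two copies of $T$, cut both along the arcs $[0,u]$ and $[v,u+v]$ of $C$, and reglue them crosswise. From now on $S$ is the resulting surface. It is a double cover of $T$ branched over the four points $0,u,v,u+v\in C$. Thus it is a translation surface of genus three with four cone points of angle $4\pi$. Let $\lambda$ and $\nu$ be the supports of its vertical and horizontal foliations, respectively.

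\begin{proposition}\label{prop:minimal}
The laminations $\lambda$ and $\nu$ are minimal and filling, and they cross each other.
\end{proposition}

\begin{proof}
A vertical saddle connection of length $r>0$, going up from the cone point over $s$ to the one over $s'$, gives a vector $(s-s',\,s-s'+r)\in\Lambda$. Then $s-s'\in\Gamma$, so $s=s'$ by \eqref{eq:distinct}. Hence $(0,r)\in\Lambda$, contrary to Lemma~\ref{lem:lattice}(1). The same argument with the coordinates exchanged excludes horizontal saddle connections. So $\lambda$ and $\nu$ are minimal and filling. They cross because the intersection number of the two foliations is the area of $S$, which is positive.
\end{proof}

\section{Non-unique ergodicity}\label{sec:nue}

Let $f=\one_{[0,u)}-\one_{[v,u+v)}$, a function on $C$. Modulo $2$, it records whether a vertical leaf changes sheets when it crosses $C$.

\begin{lemma}\label{lem:coboundary}
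There is a measurable function $h\colon C\to\ZZ$ such that $f=h\circ R-h$ almost everywhere.
\end{lemma}

\begin{proof}
For $a,b\geqslant0$ with $a+b<1$, put
\[
f_{a,b}=\one_{[0,a)}+\one_{[0,b)}-\one_{[0,a+b)} .
\]
This is symmetric in $a$ and $b$, and $f_{0,0}=0$, $f_{u,v}=f$. Suppose that $b\equiv k\phi \pmod 1$ for an integer $k\geqslant0$, and that we increase $a$ by $\delta$. With $J=[a,a+\delta)$ we get
\begin{equation}\label{eq:step}
f_{a+\delta,b}-f_{a,b}=\one_J-\one_{R^kJ}=q\circ R-q,
\qquad\text{where } q=\sum_{j=1}^k\one_{R^jJ},\quad \int_C q=k\delta .
\end{equation}

Let $u_n$ and $v_n$ be the sums of the terms of index at most $n$ in the series defining $u$ and $v$. In passing from $(u_{n-1},v_{n-1})$ to $(u_n,v_n)$, either nothing changes or exactly one entry grows by $\delta_n$. In the latter case the other entry is congruent to $k\phi$ for some $0\leqslant k\leqslant k_1+\dots+k_{n-1}$. By \eqref{eq:step}, symmetry and \eqref{eq:delta},
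\[
f_{u_n,v_n}-f_{u_{n-1},v_{n-1}}=h_n\circ R-h_n
\]
for an integer-valued function $h_n\geqslant0$ with $\int_C h_n\leqslant2^{-n}$. The sum $h=\sum_n h_n$ is integrable, hence finite almost everywhere. Since $f_{u_n,v_n}\to f$ pointwise, summing over $n$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:nue}
The lamination $\lambda$ is not uniquely ergodic.
\end{proposition}

\begin{proof}
Label a non-singular point of $S$ over $s\in C$ by $(s,i)$, where $i\in\ZZ/2$ is the sheet immediately below it. The first return map of the upward vertical flow to the preimage of $C$ is then
\[
(s,i)\longmapsto (R(s),\ i+f(s)\bmod 2).
\]
It preserves Lebesgue measure, and by Lemma~\ref{lem:coboundary} it preserves the function $i-h(s)\bmod 2$ almost everywhere. Each of the two level sets of this function contains exactly one point over almost every $s$, so both have positive measure. The restrictions of Lebesgue measure to them are non-zero, non-atomic, invariant and mutually singular. They define two non-proportional transverse measures for the vertical foliation, and hence on $\lambda$.
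\end{proof}

\section{A twisting bound}\label{sec:twisting}

Lift the branched covering $S\to T$ to a map $P=(x,y)\colon\widetilde S\to\RR^2$. There is a homomorphism $\hol\colon\pi_1(S)\to\Lambda$ such that $P(gz)=P(z)+\hol(g)$ for all $z\in\widetilde S$. The only point of $S$ over $0\in T$ is a cone point, so
\begin{equation}\label{eq:cone}
\text{every point of }P^{-1}(\Lambda)\text{ is a cone point.}
\end{equation}
We call the regular leaves of the lifted horizontal and vertical foliations \emph{horizontal lines} and \emph{vertical lines}. On a horizontal line $y$ is constant and $x$ is injective, and on a vertical line $x$ is constant and $y$ is injective. In particular, a horizontal and a vertical line meet at most once.

The next statement takes the place of the bound on annular projections in \cite{Tel23}.

\begin{proposition}\label{prop:twist}
Let $g=\gamma^3$, where $\gamma\in\pi_1(S)$ is non-trivial, and let $H$ be a horizontal line. Then no vertical line meets all three of $g^{-1}H$, $H$ and $gH$.
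\end{proposition}

\begin{proof}
Suppose that a vertical line $V$ meets all three. Then each of $V$ and $gV$ meets each of $H$ and $gH$. Write $\hol(g)=(a,b)$. If $gV=V$, then $a=0$, and $b\neq0$ because $g$ has no fixed point; this contradicts Lemma~\ref{lem:lattice}(1). So $V$ and $gV$ are disjoint, and in the same way so are $H$ and $gH$. The four lines therefore cut out a closed disk $Q\subset\widetilde S$ with two horizontal and two vertical sides. These sides have lengths $|a|$ and $|b|$, so $a,b\neq0$. Since $(a,b)=3\hol(\gamma)$, Lemma~\ref{lem:lattice}(1) gives
\[
|ab|\geqslant9>\phi^4 .
\]

The map $P$ sends $\partial Q$ homeomorphically onto the boundary of a rectangle of area $|ab|$. As $Q$ is a disk, $P(Q)$ contains the whole rectangle. By Lemma~\ref{lem:lattice}(2) and \eqref{eq:cone}, the number $N$ of cone points in $Q$ is at least one. None of them lies on $\partial Q$. The interior angles $\theta_1,\dots,\theta_4$ at the corners of $Q$ are at least $\pi/2$, so the Gauss--Bonnet formula gives
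\[
2\pi+2\pi N=\sum_{j=1}^4(\pi-\theta_j)\leqslant2\pi ,
\]
a contradiction.
\end{proof}

\section{Stretch paths in the thick part}\label{sec:thick}

We first show that nearby leaves of a maximal lamination are joined by horocyclic leaves.

\begin{lemma}\label{lem:close}
Let $\mu$ be a maximal lamination on $X\in\calT(S)$. Let $p$ be a point on a leaf $m$ of $\widetilde\mu$, and suppose that the horocyclic leaf $L$ through $p$ is regular. Then $L$ crosses every leaf $m'$ of $\widetilde\mu$ with $d(p,m')\leqslant1/3$.
\end{lemma}

\begin{proof}
We may assume $m'\neq m$. Parametrize $m$ by arc length with $m(0)=p$. In the hyperboloid model, the hyperbolic sine of the signed distance to $m'$ is a linear function. Since $m$ and $m'$ are disjoint, it follows that $\sinh d(m(s),m')=Ae^s+Be^{-s}$ for some constants $A,B$. This is positive for all $s$, so $A,B\geqslant0$. Therefore
\begin{equation}\label{eq:near}
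d(m(\pm1),m')\leqslant e\,(A+B)\leqslant e\sinh(1/3)<1 .
\end{equation}

Suppose that $L$ misses $m'$. By (H2), the line $L$ separates $m(-1)$ from $m(1)$, so it separates one of these points, say $m(1)$, from $m'$. For $0<s<1$, a regular horocyclic leaf through $m(s)$ separates $m(1)$ from $L$, again by (H2). Hence the shortest geodesic segment from $m(1)$ to $m'$ crosses all of these leaves. Its transverse measure is thus at least that of $m([0,1])$, which is $1$. By (H1) its length is at least $1$, contradicting \eqref{eq:near}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:minimal} and~\ref{prop:nue}, the lamination $\lambda$ is minimal, filling and not uniquely ergodic. Let $F$ be any measured foliation with support $\lambda$. Complete $\nu$ to a maximal lamination $\mu$ by adding diagonals of its complementary polygons. Every half-leaf of $\mu$ accumulates on all of $\nu$, and every half-leaf of $\lambda$ accumulates on all of $\lambda$. Since $\lambda$ crosses $\nu$, the laminations $\lambda$ and $\mu$ are totally transverse. Theorem~\ref{thm:thurston} now provides the stretch path $X_t=\calF_\mu^{-1}(e^tF)$. We show that $X_t\in\calT_{1/9}(S)$ for every $t\in\RR$.

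Suppose that some $X_t$ has a closed geodesic of length less than $1/9$, and use $X_t$ to identify $\widetilde S$ with $\HH^2$. Let $\gamma\in\pi_1(S)$ represent this geodesic. Then $g=\gamma^3$ translates its axis by less than $1/3$. Since $\nu$ is minimal and filling, a leaf $m$ of $\widetilde\nu$ crosses the axis. Crossing is an open condition, so we may take $m$ to be the straightening of a horizontal line $H$. By (H2), we can choose a point $p\in m$ that lies on a regular horocyclic leaf $L$ and is so close to the axis that $d(p,g^{\pm1}p)<1/3$. By Lemma~\ref{lem:close} and (H2), the leaf $L$ crosses each of
\[
g^{-1}m,\qquad m,\qquad gm
\]
exactly once.

The horocyclic foliation of $X_t$ has support $\lambda$, so the straightening $l$ of $L$ is a leaf of $\widetilde\lambda$. It shares no endpoint with a leaf of $\widetilde\nu$: asymptotic half-leaves have the same accumulation set in $S$, and by minimality this would force $\lambda=\nu$. Thus the endpoints of $l$ lie strictly on opposite sides of each of $g^{-1}m$, $m$ and $gm$. Straightened vertical lines are dense among the leaves of $\widetilde\lambda$, so the same is true of the endpoints of some vertical line $V$. The endpoints of $V$ are then linked with those of each of $g^{-1}H$, $H$ and $gH$, and so $V$ meets all three lines. This contradicts Proposition~\ref{prop:twist}.
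\end{proof}

\begin{thebibliography}{DLRT20}

\bibitem[Ch14]{Ch14}
J. Chaika, \emph{Skew products over rotations with exotic properties}, Geom. Dedicata 168 (2014); \texttt{arXiv:1105.3632}.

\bibitem[CM13]{CM13}
J.-P. Conze, J. Marco, \emph{Remarks on step cocycles over rotations, centralizers and coboundaries}, \texttt{arXiv:1302.3075} (2013).

\bibitem[DLRT20]{DLRT20}
D. Dumas, A. Lenzhen, K. Rafi, J. Tao, \emph{Coarse and fine geometry of the Thurston metric}, Forum Math. Sigma 8 (2020), e28.

\bibitem[FLP12]{FLP12}
A. Fathi, F. Laudenbach, V. Po\'enaru, \emph{Thurston's Work on Surfaces}, Mathematical Notes 48, Princeton University Press, 2012.

\bibitem[Lev83]{Lev83}
G. Levitt, \emph{Foliations and laminations on hyperbolic surfaces}, Topology 22 (1983), 119--135.

\bibitem[Mas92]{Mas92}
H. Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. 66 (1992), 387--442.

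\bibitem[MT02]{MT02}
H. Masur, S. Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of Dynamical Systems, Vol. 1A, North-Holland, 2002, 1015--1089.

\bibitem[Mer85]{Mer85}
K. Merrill, \emph{Cohomology of step functions under irrational rotations}, Israel J. Math. 52 (1985), 320--340.

\bibitem[Pap91]{Pap91}
A. Papadopoulos, \emph{On Thurston's boundary of Teichm\"uller space and the extension of earthquakes}, Topology Appl. 41 (1991), 147--177.

\bibitem[PT07]{PT07}
A. Papadopoulos, G. Th\'eret, \emph{On Teichm\"uller's metric and Thurston's asymmetric metric on Teichm\"uller space}, Handbook of Teichm\"uller Theory, Vol. I, EMS Publishing House, 2007.

\bibitem[Tel23]{Tel23}
I. Telpukhovskiy, \emph{Masur's criterion does not hold in the Thurston metric}, Groups Geom. Dyn. 17 (2023), 1435--1481; \texttt{arXiv:1903.00845}.

\bibitem[Th07]{Th07}
G. Th\'eret, \emph{On the negative convergence of Thurston's stretch lines towards the boundary of Teichm\"uller space}, Ann. Acad. Sci. Fenn. Math. 32 (2007), 381--408.

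\bibitem[Thu86]{Thu86}
W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces} (1986), \texttt{arXiv:math/9801039}.

\bibitem[Vee69]{Vee69}
W. Veech, \emph{Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod $2$}, Trans. Amer. Math. Soc. 140 (1969), 1--33.

\end{thebibliography}

\end{document}
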